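\documentclass[11pt,letterpaper]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppbar}{\overline{\mathfrak{p}}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
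\newcommand{\bfg}{\boldsymbol{g}}
\newcommand{\bfh}{\boldsymbol{h}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[A dimension count for generalised Kato classes]
{A dimension count for generalised Kato classes on CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a CM elliptic curve $E/\Q$ of positive even analytic rank and a good ordinary prime $p\geq 5$. A theorem of Castella says that the generalised Kato class of $E$ is nonzero exactly when $\Sel(\Q,V_pE)$ has dimension two and nonzero restriction at $p$. The original proof goes through a two-variable main conjecture for diagonal cycles. We give a short proof which replaces that main conjecture, and the Iwasawa theory of triple products behind it, by a count of basis vectors in one finite-dimensional cohomology group.
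\end{abstract}

\maketitle

\section{Introduction}

By Kolyvagin's theorem, a Heegner point of infinite order forces a Selmer group to have rank one. Darmon--Rotger \cite{DR16} proposed that certain $p$-adic limits of diagonal cycles, the \emph{generalised Kato classes}, should detect rank two in the same way. For non-CM curves, the first results of this kind were obtained by Castella--Hsieh \cite{CH22} using derived $p$-adic heights. For CM curves, Castella \cite{Cas22} defined a twisted form of these classes and determined exactly when it is nonzero, by a method that he later carried over to the non-CM case \cite{Cas23}. The purpose of this note is to give a simpler proof of his theorem in the CM case.

\subsection{The nonvanishing theorem}

Let $E/\Q$ have CM by the maximal order of an imaginary quadratic field $K$, and write $\psi$ for its Hecke character and $\cc$ for complex conjugation. Let $p\geq 5$ be a good ordinary prime, so that $p=\pp\ppbar$ splits in $K$. The auxiliary data are finite order Hecke characters $\lambda_1,\lambda_2$ of $K$, of conductor prime to $p$ and with $\lambda_i(\pp)\neq\lambda_i(\ppbar)$. Put
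\[
\lambda_0=\psi\lambda_1^{-\cc}\lambda_2^{-\cc},\qquad \phi_1=\lambda_1^{1-\cc},\qquad\phi_2=\lambda_2^{1-\cc},
\]
and assume that
\begin{equation}\label{eq:nonvan}
L(\psi^{-1}\phi^{-1},0)\neq 0\quad\textrm{for $\phi=\phi_1,\ \phi_2,\ \phi_1\phi_2$.}
\end{equation}
Let $\kappa_p$ be the generalised Kato class attached to these data in \cite{Cas22}; its definition is recalled in \S\ref{subsec:class}. It lies in $\rH^1(\Q,V_pE)\otimes F$, for a sufficiently large finite extension $F/\Q_p$.

\begin{thmintro}[Castella]\label{thm:A}
Assume that $\ord_{s=1}L(E,s)$ is even and positive. Then $\kappa_p$ belongs to $\Sel(\Q,V_pE)\otimes F$, and
\[
\kappa_p\neq 0\quad\Longleftrightarrow\quad\dim_{\Q_p}\Sel(\Q,V_pE)=2\ \textrm{ and }\ \res_p\neq 0,
\]
where $\res_p:\Sel(\Q,V_pE)\rightarrow E(\Q_p)\hat\otimes\Q_p$ is the restriction map.
\end{thmintro}

This equivalence is the conjunction of the two assertions of \cite[Thm.~B]{Cas22}.

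\subsection{Idea of the proof}

The class $\kappa_p$ is the value at $S=0$ of a class $z$ for a one-parameter deformation $W$ of $V_pE$. Let $m$ be the order of vanishing of $z$, and $n$ that of its restriction at $p$. We work in the cohomology of $W/S^kW$ for large $k$, which is a finite-dimensional vector space.

By the explicit reciprocity law, $2n$ is the order of vanishing of the anticyclotomic $p$-adic $L$-function of $E$, so by Rubin's theorem the Selmer subspace has dimension $2n$. The classes $z\bmod S^j$ with $j>n$ give an explicit complement to this subspace. Counting them, and using that global classes fill up half of the local cohomology, we find that the strict Selmer subspace has dimension $n+m$. The classes $z\bmod S^j$ with $m<j\leq n$ account for $n-m$ of these dimensions. They therefore account for all of them precisely when $m=0$, that is, when $\kappa_p\neq 0$. The theorem follows from this by passing to $S$-torsion.

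\subsection{Relation to earlier work}

Apart from Galois duality, we quote the interpolation formulas of Katz and Hsieh, the reciprocity law of Bertolini--Seveso--Venerucci, and the anticyclotomic main conjecture for $E$ itself. All of these are also inputs to \cite{Cas22}, and the idea of combining them is Castella's. There they are used to prove a two-variable main conjecture for the big diagonal class \cite[Thm.~A]{Cas22}, from which the nonvanishing theorem is obtained by descent. We neither use nor reprove that result, and so the following ingredients of \cite{Cas22} are not needed:
\begin{itemize}
\item the balanced and unbalanced Selmer groups of the triple product, and the equivalence between their main conjectures (cf.\ \cite[Thm.~7.15]{ACR});
\item the main conjectures for the three auxiliary characters $\psi\phi$ \cite{Arn07};
\item the congruence ideal of a CM Hida family \cite{HT93,HT94}, and the comparison of periods through the adjoint $L$-value;
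\item the integral structure of the Galois representations of CM families, and the control theorem for Selmer groups with reversed local conditions.
\end{itemize}

Several of our steps have antecedents. Proposition~\ref{prop:order} is a weak form of the factorisations in \cite[Prop.~8.1]{Hsi21} and \cite[Prop.~3.3.1]{Cas22}; it is quick because the periods can be ignored. The count in Proposition~\ref{prop:count} gives directly the one numerical consequence of the diagonal cycle main conjecture that matters here. It is close in spirit to the comparison of strict and relaxed Selmer groups in \cite[Thm.~1.2.2]{AH06}, which is proved by specialising at infinitely many characters. Dividing an Iwasawa class by powers of $S$ is familiar from the theory of derived heights \cite{How04,CH22}. Finally, the use of the reversed Selmer group in \S\ref{subsec:proof} follows \cite[\S\S6.2--6.3]{Cas22}.

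\section{$p$-adic $L$-functions}

In this section we compare the orders of vanishing of a triple product $p$-adic $L$-function and of the Katz $p$-adic $L$-function of $E$.

Fix an isomorphism $\mathbf{C}\simeq\overline{\Q}_p$ inducing $\pp$, and identify $G_{\Q_p}$ with $G_{K_\pp}$. A Hecke character $\nu$ is also viewed as the $p$-adic character of $G_K$ sending an arithmetic Frobenius at $\mathfrak{l}$ to $\nu(\mathfrak{l})$. Writing $\Ind$ for induction from $K$ to $\Q$, we then have $L(\Ind\nu,s)=L(\nu^{-1},s)$. In particular $V_pE=\Ind\psi$ and $L(\Ind\psi,0)=L(E,1)$. The Galois character $\psi$ is ramified at $\pp$ and unramified at $\ppbar$.

\subsection{A one-parameter family}\label{subsec:family}

Put $R=F[[S]]$. Let $\Psi:G_K\rightarrow(1+S)^{\Z_p}$ be a surjective character cutting out the $\Z_p$-extension of $K$ unramified outside $\pp$, and put $\chi=\Psi^{\cc-1}$. Since $K$ has class number one, the anticyclotomic $\Z_p$-extension $K_\infty/K$ is totally ramified above $p$, and $\chi$ maps $\Gamma=\Gal(K_\infty/K)$ isomorphically onto $(1+S)^{\Z_p}$. Let $\gamma\in\Gamma$ correspond to $1+S$. For $\zeta\in\mu_{p^\infty}$, a subscript $\zeta$ will denote specialisation at $S=\zeta-1$.

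Let $f$ be the weight two theta series of $\lambda_0$, and let $\bfg,\bfh$ be the Hida families of theta series of $\lambda_1\Psi,\lambda_2\Psi$. These are the families of \cite{Cas22} with their two variables set equal, and with the origin placed in weight one. The self-dual twist of the tensor product of their Galois representations is
\[
\bV=\Ind(\lambda_0)\otimes\Ind(\lambda_1\Psi)\otimes\Ind(\lambda_2\Psi)\otimes(\Psi\circ\mathrm{Ver})^{-1},
\]
where $\mathrm{Ver}:G_\Q^{\rm ab}\rightarrow G_K^{\rm ab}$ is the transfer. As $\Psi\circ\mathrm{Ver}$ restricts to $\Psi\Psi^\cc$ on $G_K$, the projection formula gives
\begin{equation}\label{eq:dec}
\bV=\Ind(\psi\chi)\oplus\Ind(\psi\phi_1\phi_2\chi^{-1})\oplus\Ind(\psi\phi_1)\oplus\Ind(\psi\phi_2).
\end{equation}

For $V=\Ind\nu$ we write $V|_{G_{\Q_p}}=V^+\oplus V^-$, with $V^+=\nu$ and $V^-=\nu^\cc$. For each of the three induced factors of $\bV$ the line $V^-$ is unramified, and $V^+$ is the ordinary filtration. We define $\bV^\pm$ summand by summand from \eqref{eq:dec}; equivalently, $\bV^\pm$ is obtained by replacing $\Ind(\lambda_0)$ with $\Ind(\lambda_0)^\pm$ in the definition of $\bV$.

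\subsection{Katz and triple product $p$-adic $L$-functions}

If $V$ is $\bV_\zeta$ or one of its four summands, put
\[
L^*(V)=\frac{L(V,0)}{\varepsilon_p(V^+)\,L_p(V^-,0)^2},
\]
where $\varepsilon_p$ and $L_p$ are the local factors at $p$. This quantity is multiplicative in direct sums. Since $V$ is pure of weight $-1$, the denominator is finite and nonzero.

\begin{thm}[Katz]\label{thm:katz}
For $\nu\in\{\psi,\psi\phi_1\phi_2\}$ there are a power series $\cL_\nu(S)$ with bounded coefficients in $\mathbf{C}_p$ and a constant $C_\nu\neq 0$ such that
\[
\cL_\nu(\zeta-1)=C_\nu\cdot L^*(\Ind(\nu\chi_\zeta))\quad\textrm{for all $\zeta\in\mu_{p^\infty}$.}
\]
\end{thm}

\begin{proof}
Take the Katz measure of tame level the conductor of $\nu$ (see \cite{Kat78,HT93} or \cite[Thm.~II.4.14]{dS87}), twist it by $\nu$, and project it to $\Gamma$. The various normalisations in the literature differ by nonzero constants and unit power series.
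\end{proof}

The class $\kappa_p$ is defined using Hsieh's test vectors for $(f,\bfg,\bfh)$, which have the following property.

\begin{thm}[Hsieh]\label{thm:hsieh}
The $f$-unbalanced triple product $p$-adic $L$-function of these test vectors is a power series $\sL(S)\in R$ with bounded coefficients, and there is a constant $C\neq 0$ such that
\[
\sL(\zeta-1)^2=C\cdot L^*(\bV_\zeta)\quad\textrm{for all $\zeta\in\mu_{p^\infty}$.}
\]
\end{thm}

\begin{proof}
This is the interpolation formula of \cite[Thm.~A]{Hsi21} at the classical points $(f,\bfg_\zeta,\bfh_\zeta)$, which all have weights $(2,1,1)$. The constant $C$ collects the Gamma factors, the period of $f$ and the factors at the exceptional primes, none of which depends on $\zeta$.
\end{proof}

\begin{rem}
The existence of such test vectors is presupposed by the definition of $\kappa_p$ in \cite[\S5.1]{Cas22}, so it is not an extra hypothesis in Theorem~\ref{thm:A}. Hsieh's residual condition on $f$ is automatic here. He also assumes that the finite local root numbers are $+1$ and that the gcd of the tame levels is square-free. For the characters chosen in \cite[\S6.1]{Cas22}, the families $\bfg,\bfh$ are principal series at every ramified prime. The first condition then holds, and the second is not required by the local calculations of \cite[\S6]{Hsi21}, as noted in \cite[\S3.3]{Cas22}.
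\end{rem}

\subsection{Orders of vanishing}

From now on $E$ is as in Theorem~\ref{thm:A}. Put $n=\ord_{S=0}\sL$.

\begin{prop}\label{prop:order}
We have $\ord_{S=0}\cL_\psi=2n$, and $n\geq 1$.
\end{prop}

\begin{proof}
The last two summands of \eqref{eq:dec} do not depend on $S$, and their values $L^*$ are nonzero by \eqref{eq:nonvan}. By Theorems~\ref{thm:katz} and~\ref{thm:hsieh}, there is therefore a constant $C'\neq 0$ such that
\[
\sL(S)^2=C'\cdot\cL_\psi(S)\cdot\cL_{\psi\phi_1\phi_2}\bigl((1+S)^{-1}-1\bigr)
\]
holds at every $S=\zeta-1$. Both sides have bounded coefficients, so they are equal. At $S=0$ the last factor is nonzero by \eqref{eq:nonvan}, whereas $\cL_\psi$ vanishes because $L(E,1)=0$.
\end{proof}

\section{Selmer groups}

In this section we compute two dimensions attached to the first summand of \eqref{eq:dec}. Let $W=\Ind(\psi\chi)$, with coefficients in $R$, and let $W_k=W/S^kW$. Thus $W_k$ is a successive extension of $k$ copies of $W_1=V_pE\otimes F$. Unless indicated otherwise, dimensions are taken over $F$.

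\subsection{Duality modulo $S^k$}

Let $\Sigma$ consist of $\infty$, $p$ and the primes of bad reduction for $E$. Put
\[
H_k=\rH^1(G_{\Q,\Sigma},W_k),\qquad D_k^\pm=\rH^1(\Q_p,W_k^\pm),
\]
and let $\res^\pm:H_k\rightarrow D_k^\pm$ be the two components of restriction at $p$.

\begin{lem}\label{lem:duality}
Let $k\geq 1$.
\begin{enumerate}
\item For every prime $\ell\neq p$ we have $\rH^1(\Q_\ell,W_k)=0$.
\item We have $D_k^\pm\simeq R/S^k$, and the reduction maps $D_{k+1}^\pm\rightarrow D_k^\pm$ are surjective.
\item The image of $H_k$ in $D_k^+\oplus D_k^-$ has dimension $k$. For $k=1$ it is either $D_1^+$ or $D_1^-$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\chi\circ\mathrm{Ver}=1$, the determinant of $W$ is the cyclotomic character. Taking the coefficient of $S^{k-1}$ in the determinant pairing gives a perfect alternating pairing $W_k\times W_k\rightarrow F(1)$.

For every prime $\ell$, including $p$, the group $E(\Q_\ell)$ has finite torsion. Hence $\rH^0(\Q_\ell,W_k)=0$, and by local duality $\rH^2(\Q_\ell,W_k)=0$. The local Euler characteristic formula now gives (1), and also $\dim D_k^\pm=k$. The vanishing of $\rH^2$ shows that the reduction maps are surjective and that $D_k^\pm/SD_k^\pm\simeq D_1^\pm$. So $D_k^\pm$ is cyclic, which proves (2).

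By (1) and Poitou--Tate duality, the image of $H_k$ is its own orthogonal complement in the $2k$-dimensional space $D_k^+\oplus D_k^-$, so it has dimension $k$. The Tate pairing on this space is symmetric, because the pairing on $W_k$ is alternating. For $k=1$ the lines $D_1^+$ and $D_1^-$ are isotropic, and a non-degenerate symmetric plane has at most two isotropic lines. This proves (3).
\end{proof}

Multiplication by $S^j$ gives exact sequences $0\rightarrow W_k\rightarrow W_{k+j}\rightarrow W_j\rightarrow 0$. Since all the groups $\rH^0$ vanish, these identify $H_k$ with $H_{k+j}[S^k]$, and likewise locally. We may therefore form the increasing unions
\[
H=\bigcup_kH_k,\qquad D^\pm=\bigcup_kD_k^\pm,\qquad\textrm{with}\quad H[S^k]=H_k,\quad D^\pm[S^k]=D_k^\pm.
\]
Define the \emph{usual} and the \emph{reversed} Selmer groups by
\[
\cS=\ker(\res^-:H\rightarrow D^-),\qquad\cN=\ker(\res^+:H\rightarrow D^+).
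\]
Their intersection is the \emph{strict} Selmer group. As $E$ has good ordinary reduction, the Kummer map identifies $E(\Q_p)\hat\otimes F$ with $D_1^+$. Hence
\begin{equation}\label{eq:bottom}
\cS[S]=\Sel(\Q,V_pE)\otimes F,\qquad\res^+|_{\cS[S]}=\res_p.
\end{equation}

\subsection{The dimension of $\cS$}

Let $A=E[\pp^\infty]$. The $\pp^\infty$-Selmer group of $E$ over $K_\infty$ is
\[
\Sel(K_\infty,A)=\ker\bigl(\rH^1(G_{K_\infty,\Sigma},A)\rightarrow\rH^1(K_{\infty,\ppbar},A)\bigr);
\]
see \cite[\S1.1]{AH06}. (At a bad prime the local cohomology vanishes, since inertia acts on $A$ through a non-trivial subgroup of $\cO_K^\times$, of order prime to $p$.) Let $X$ be its Pontryagin dual. Recall that $E$ has root number $+1$.

\begin{thm}[Rubin, Greenberg]\label{thm:MC}
The $\Z_p[[\Gamma]]$-module $X$ is finitely generated and torsion, and the exact power of $\gamma-1$ dividing its characteristic ideal is $\ord_{S=0}\cL_\psi$.
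\end{thm}

\begin{proof}
This is the part at the trivial character of \cite[Thm.~2.4.17]{AH06}, which is deduced from the main conjecture of \cite{Rub91} and the nonvanishing theorem of \cite{Gre83}.
\end{proof}

\begin{cor}\label{cor:2n}
The integer $n$ is finite, and $\dim\cS=2n$.
\end{cor}

\begin{proof}
Let $A_k=A\otimes\Z_p[S]/(S^k)$, with $G_K$ acting on the second factor by $\chi$. By Shapiro's lemma, $\dim\cS[S^k]$ is the $\Z_p$-corank of the kernel of
\[
\rH^1(G_{K,\Sigma},A_k)\rightarrow\rH^1(K_{\ppbar},A_k).
\]
Restriction to $K_\infty$ maps each of these two groups onto the corresponding $\Gamma$-invariants, since $\Gamma\simeq\Z_p$. In both cases the kernel is finite, because $A$ is unramified at $\ppbar$ and $K_\infty/K$ is totally ramified there, so that $A(K_{\infty,\ppbar})=A(K_{\ppbar})$ is finite. Hence $\dim\cS[S^k]$ is the corank of
\[
\bigl(\Sel(K_\infty,A)\otimes\Z_p[S]/(S^k)\bigr)^\Gamma\simeq\Sel(K_\infty,A)[(\gamma-1)^k],
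\]
the isomorphism being given by the coefficient of $S^{k-1}$. This corank is the $\Z_p$-rank of $X/(\gamma-1)^kX$. For large $k$ it equals $\ord_{S=0}\cL_\psi=2n$, by Theorem~\ref{thm:MC} and Proposition~\ref{prop:order}.
\end{proof}

\section{Generalised Kato classes}

In this section we recall the definition of $\kappa_p$, carry out the count, and deduce Theorem~\ref{thm:A}.

\subsection{Construction of the class}\label{subsec:class}

From now on $\bV$ has coefficients in $R$, and cohomology with coefficients in a free $R$-module means the inverse limit of the cohomology modulo $S^k$. The construction of \cite[\S8.1]{BSV22}, applied to Hsieh's test vectors, gives a big diagonal class
\[
\kappa(f,\bfg,\bfh)\in\rH^1(\Q,\bV).
\]
That construction uses lattices coming from modular curves, but over the discrete valuation ring $R$ they may be identified with the induced lattices of \S\ref{subsec:family}. Indeed, $\Ind\lambda_i$ is absolutely irreducible for $i=1,2$, so all the stable lattices in $\Ind(\lambda_i\Psi)[1/S]$ are homothetic. The identification is unique up to $R^\times$.

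\begin{defn}[{cf.\ \cite[Def.~6.1.2]{Cas22}}]
Let $z\in\rH^1(\Q,W)$ be the projection of $\kappa(f,\bfg,\bfh)$ to the first summand of \eqref{eq:dec}, and let $z_k$ be its reduction modulo $S^k$. The \emph{generalised Kato class} is $\kappa_p=z_1$.
\end{defn}

By Lemma~\ref{lem:duality}(1) we have $z_k\in H_k$. Inside $H$, these classes satisfy
\begin{equation}\label{eq:chain}
z_0=0,\qquad Sz_{k+1}=z_k.
\end{equation}

Choosing a sign in each of its three induced factors splits $\bV|_{G_{\Q_p}}$ into eight lines $\bV^{\pm\pm\pm}$. Since $\psi=\lambda_0\lambda_1^\cc\lambda_2^\cc$, we have $W^+=\bV^{+--}$ and $W^-=\bV^{-++}$. Put $\alpha=\psi(\ppbar)$.

\begin{thm}[Bertolini--Seveso--Venerucci]\label{thm:ERL}
The components of the restriction of $\kappa(f,\bfg,\bfh)$ at $p$ with two or more minus signs are zero. Moreover, there is an $R$-linear map
\[
\Log:\rH^1(\Q_p,\bV^{-++})\rightarrow R
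\]
sending the $({-}{+}{+})$-component to a unit multiple of $\sL$. Modulo $S$, it is $(1-\alpha^{-1})(1-\alpha/p)^{-1}$ times the Bloch--Kato dual exponential, read in a basis of the de Rham module.
\end{thm}

\begin{proof}
The first assertion is \cite[Cor.~8.2]{BSV22}. The map is the specialisation of the one in \cite[\S7.1]{BSV22}, and its value on the diagonal class is given by \cite[Thm.~A]{BSV22}. See also \cite{DR22}.
\end{proof}

\begin{cor}\label{cor:local}
We have $\res^+(z_k)=0$ for all $k$, and $\res^-(z_k)=0$ if and only if $k\leq n$.
\end{cor}

\begin{proof}
The first claim holds because $W^+=\bV^{+--}$. By Lemma~\ref{lem:duality}(2), the $R$-module $\rH^1(\Q_p,W^-)$ is free of rank one, with reduction $D_k^-$ modulo $S^k$. The character $W_1^-$ is unramified with Frobenius eigenvalue $\alpha$, and $|\alpha|=\sqrt{p}$. So its dual exponential is bijective and the factor in Theorem~\ref{thm:ERL} is nonzero. Thus $\Log$ is an isomorphism, and $\res^-(z)$ is $S^n$ times a generator.
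\end{proof}

\subsection{The count}

Let $Z\subset\cN$ be the $F$-span of the classes $z_k$, and let $m$ be the largest integer with $z_m=0$. Then $0\leq m\leq n$ by Corollary~\ref{cor:local}, and $\kappa_p\neq 0$ if and only if $m=0$. By \eqref{eq:chain}, the annihilator of $z_{m+j}$ is exactly $S^jR$. Hence, for every $k$,
\begin{equation}\label{eq:basis}
\textrm{$z_{m+1},\dots,z_{m+k}$ is a basis of $Z[S^k]$.}
\end{equation}

\begin{prop}\label{prop:count}
We have $\dim(\cS\cap\cN)=n+m$ and $\dim(\cN/Z)=2m$.
\end{prop}

\begin{proof}
By \eqref{eq:chain} and Corollary~\ref{cor:local}, the annihilator of $\res^-(z_{n+j})$ is exactly $S^jR$. For $1\leq j\leq k$ these classes are therefore linearly independent, and so they form a basis of the $k$-dimensional space $D_k^-$. Thus $\res^-$ maps the span $Z'$ of $z_{n+1},z_{n+2},\dots$ isomorphically onto $D^-$. As $Z'\subset\cN$, we obtain decompositions of vector spaces
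\begin{equation}\label{eq:split}
H=\cS\oplus Z',\qquad\cN=(\cS\cap\cN)\oplus Z'.
\end{equation}

Take $k\geq 2n$, so that $\cS\subset H_k$ by Corollary~\ref{cor:2n}. By \eqref{eq:basis} and \eqref{eq:split},
\[
H_k=\cS\oplus\langle z_{n+1},\dots,z_{m+k}\rangle,
\]
which has dimension $2n+(m+k-n)=k+n+m$. The restriction map $H_k\rightarrow D_k^+\oplus D_k^-$ has kernel $\cS\cap\cN$, and it has rank $k$ by Lemma~\ref{lem:duality}(3). Hence $\dim(\cS\cap\cN)=n+m$.

By \eqref{eq:split}, the subspace $Z'$ then has codimension $n+m$ in $\cN$. By \eqref{eq:basis}, it has codimension $n-m$ in $Z$. Subtracting gives $\dim(\cN/Z)=2m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{subsec:proof}

Since $n\geq 1$, Corollary~\ref{cor:local} shows that $\kappa_p$ is killed by both $\res^+$ and $\res^-$. In particular it is a Selmer class, by \eqref{eq:bottom}.

Suppose that $\kappa_p\neq 0$. Then $m=0$, so $\cN=Z$ by Proposition~\ref{prop:count}, and $\cN[S]=F\kappa_p$. Thus every class in $H_1$ killed by $\res^+$ is also killed by $\res^-$, and the image of $H_1$ in $D_1^+\oplus D_1^-$ cannot be $D_1^-$. By Lemma~\ref{lem:duality}(3) it is $D_1^+$. Therefore $H_1=\cS[S]$, and we have an exact sequence
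\[
0\rightarrow F\kappa_p\rightarrow\Sel(\Q,V_pE)\otimes F\xrightarrow{\ \res_p\ }D_1^+\rightarrow 0.
\]
So $\Sel(\Q,V_pE)$ is two-dimensional and $\res_p\neq 0$.

Conversely, suppose that $\Sel(\Q,V_pE)$ is two-dimensional and $\res_p\neq 0$. The image of $H_1$ then contains $D_1^+$, so it equals $D_1^+$ by Lemma~\ref{lem:duality}(3). Hence $H_1=\cS[S]$, and $\cN[S]=\ker(\res_p)\otimes F$ is a line. It follows that
\[
\dim\cN[S^k]\leq k=\dim Z[S^k]
\]
for every $k$, and so $\cN=Z$. Proposition~\ref{prop:count} now gives $m=0$, that is, $\kappa_p\neq 0$. \qed

\begin{rem}
If one knows only that $d=\dim\cS$ and $n$ are finite, the same count gives
\[
\dim(\cN/Z)=2m+(d-2n).
\]
Thus the implication ``$\Rightarrow$'' of Theorem~\ref{thm:A} uses only the Euler system bound $d\leq 2n$, and the implication ``$\Leftarrow$'' uses only the opposite bound.
\end{rem}

\begin{thebibliography}{BSV22}

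\bibitem[AH06]{AH06} A.~Agboola and B.~Howard, \emph{Anticyclotomic Iwasawa theory of CM elliptic curves}, Ann. Inst. Fourier \textbf{56} (2006), 1001--1048.

\bibitem[ACR21]{ACR} R.~Alonso, F.~Castella and \'O.~Rivero, \emph{The diagonal cycle Euler system for ${\rm GL}_2\times{\rm GL}_2$}, arXiv:2106.05322.

\bibitem[Arn07]{Arn07} T.~Arnold, \emph{Anticyclotomic main conjectures for CM modular forms}, J. Reine Angew. Math. \textbf{606} (2007), 41--78.

\bibitem[BSV22]{BSV22} M.~Bertolini, M.~A. Seveso and R.~Venerucci, \emph{Reciprocity laws for balanced diagonal classes}, Ast\'erisque \textbf{434} (2022), 77--174.

\bibitem[Cas22]{Cas22} F.~Castella, \emph{Generalised Kato classes on CM elliptic curves of rank 2}, arXiv:2204.09608.

\bibitem[Cas23]{Cas23} F.~Castella, \emph{Nonvanishing of generalised Kato classes and Iwasawa main conjectures}, arXiv:2312.01481.

\bibitem[CH22]{CH22} F.~Castella and M.-L. Hsieh, \emph{On the nonvanishing of generalised Kato classes for elliptic curves of rank 2}, Forum Math. Sigma \textbf{10} (2022), e12.

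\bibitem[DR16]{DR16} H.~Darmon and V.~Rotger, \emph{Elliptic curves of rank two and generalised Kato classes}, Res. Math. Sci. \textbf{3} (2016), Paper No.~27.

\bibitem[DR22]{DR22} H.~Darmon and V.~Rotger, \emph{$p$-adic families of diagonal cycles}, Ast\'erisque \textbf{434} (2022), 29--75.

\bibitem[dS87]{dS87} E.~de~Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Perspectives in Mathematics, vol.~3, Academic Press, 1987.

\bibitem[Gre83]{Gre83} R.~Greenberg, \emph{On the Birch and Swinnerton-Dyer conjecture}, Invent. Math. \textbf{72} (1983), 241--265.

\bibitem[HT93]{HT93} H.~Hida and J.~Tilouine, \emph{Anti-cyclotomic Katz $p$-adic $L$-functions and congruence modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 189--259.

\bibitem[HT94]{HT94} H.~Hida and J.~Tilouine, \emph{On the anticyclotomic main conjecture for CM fields}, Invent. Math. \textbf{117} (1994), 89--147.

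\bibitem[How04]{How04} B.~Howard, \emph{Derived $p$-adic heights and $p$-adic $L$-functions}, Amer. J. Math. \textbf{126} (2004), 1315--1340.

\bibitem[Hsi21]{Hsi21} M.-L. Hsieh, \emph{Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. \textbf{143} (2021), 411--532.

\bibitem[Kat78]{Kat78} N.~M. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978), 199--297.

\bibitem[Rub91]{Rub91} K.~Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991), 25--68.

\end{thebibliography}

\end{document}
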